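\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{As}{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\td{\mathrm d}
\def\te#1{\mathrm e^{#1}}
\def\1{\mathbf 1}
\def\hP{\hat P}
\def\hE{\hat E}
\def\hA{\hat A}
\def\hL{\hat L}
\def\hD{\hat D}
\def\f{\varphi}

\begin{document}
\title{A closed-form Skorokhod embedding for L\'evy processes in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Skorokhod embedding problem in closed form, and without external randomisation, for L\'evy processes in $\R^d$ with an absolutely continuous resolvent. The only exceptions are compound Poisson processes with drift, for which a non-randomised solution need not exist. The process starts at the origin. The target $\mu$ is any law on $\R^d\setminus\{0\}$ attained by a randomised stopping time with locally finite occupation measure; for a transient process this is every attainable law. For Brownian motion in any dimension the solution is
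$$T=\inf\{t>0: A(s,t)\ge g(X_s)\text{ for some }s\in(0,t)\},$$
where $A$ is the additive functional of $\mu$ and $g$ is the difference of the potentials of the initial and target laws. This formula holds for any initial law, provided $\mu$ charges no polar set. Our stopping times are minimal, and we give a necessary and sufficient condition for an integrable embedding.

The proofs use neither local times nor excursions. We read the path backwards in time and obtain the occupation density of the stopped process by optional stopping.
\end{abstract}

\section{Introduction}

Given a process $X$ and a probability measure $\mu$ on its state space, the \emph{Skorokhod embedding problem} asks for a stopping time $T$ with $X_T\sim\mu$. Following Monroe \cite{monroe}, one wants $T$ to be \emph{minimal}: no other stopping time $S\le T$ should embed the same law. For linear Brownian motion there are many solutions, and several are given by a formula; see the survey of Ob\l\'oj \cite{survey}. In higher dimensions, or in the presence of jumps, much is known about existence, but formulae are scarce.

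Rost \cite{rost} characterised the laws that a Markov process attains at randomised stopping times. Baxter and Chacon \cite{bc} and Falkner \cite{falkner} removed the randomisation for Brownian motion in $\R^d$. Falkner and Fitzsimmons \cite{ff} determined when it can be removed for transient right processes whose semipolar sets are polar. These are existence theorems. Gassiat, Oberhauser and Zou \cite{goz} made Root's solution computable for a large class of transient processes, by identifying the barrier with the free boundary of an optimal stopping problem.

For L\'evy processes with jumps we know of three solutions in closed form. That of Bertoin and Le Jan \cite{blj} requires a regular recurrent starting point. Ob\l\'oj and Pistorius \cite{op} treat spectrally negative processes with a simpler rule, which uses only the local time at zero, but their targets must satisfy an extra balance condition. D\"oring, Gonon, Pr\"omel and Reichmann \cite{dgpr} need no local times, but their initial and target laws must have strictly positive and sufficiently smooth densities. None of these constructions applies to planar Brownian motion, to the Cauchy process or to a stable subordinator started from a point.

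In this paper we give formulae which cover all these processes. We assume only that the resolvent of $X$ is absolutely continuous and that $X$ is not a compound Poisson process with drift. The target may be singular and may charge semipolar sets. The ingredients are the additive functional $A$ of $\mu$ and the difference $g$ of the potentials of the initial and target laws. For Brownian motion in $\R^d$ the rule is
\begin{equation}\label{eq:BM}
T=\inf\{t>0: A(s,t)\ge g(X_s)\text{ for some }s\in(0,t)\}.
\end{equation}
When $\mu$ has a density $f$, the left-hand side of the inequality is $\int_s^tf(X_v)\td v$. As far as we know, \eqref{eq:BM} is new even for $d=1$, and for $d\ge2$ it is the first closed-form non-randomised embedding of a general law in Brownian motion started from a point.

The idea behind \eqref{eq:BM} is as follows. Fix $t$ and let $s$ decrease. Away from the starting point, $g(X_s)-A(s,t)$ is a continuous local martingale for the dual process. The path survives until time $t$ exactly when this martingale stays positive. Optional stopping then shows that the occupation density of $X$ before $T$ is $g$, and the occupation density determines the law of $X_T$. Jumps would make the martingale overshoot zero. For them we restart the rule at suitably chosen jump times and compensate for the restarts.

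Section \ref{sec:prelim} fixes the notation. Section \ref{sec:sep} states the embedding theorems, discusses minimality and admissibility, compares the results with earlier solutions and gives examples. Section \ref{sec:rev} contains the time reversal calculations, and Section \ref{sec:proofs} the proofs of the theorems.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\Pi$ and exponent $\Psi$, so that $E_0[\te{i\xi\cdot X_t}]=\te{-t\Psi(\xi)}$. Its initial law is $\lambda$ and we write $P=P_\lambda$. The filtration $\mathbf F$ is the usual augmentation of the filtration generated by $X$. A \emph{randomised} stopping time may also use an independent random variable known at time zero. By a compound Poisson process with drift we mean a process with finite $\Pi$ and no Gaussian component. The following is assumed throughout.

\begin{As}\label{as}
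The measure $U(\td x)=\int_0^\infty\te{-t}P_0(X_t\in\td x)\td t$ is absolutely continuous.
\end{As}

This holds whenever $X$ has transition densities, and for every spectrally negative process whose paths are not monotone. We recall some standard consequences; see \cite[Ch.~I and II]{bert}, \cite[Ch.~7 and 8]{sato} and \cite[Ch.~II]{bg}. The density $u$ of $U$ can be chosen so that, for every measure $\eta$, the function $\eta*u(x)=\int u(x-y)\eta(\td y)$ is $1$-excessive for the dual process $-X$. If $h$ is such a function and $h(x)<\infty$, then $\te{-r}h(x-X_r)$ is a c\`adl\`ag supermartingale under $P_0$. An inequality between two such functions which holds almost everywhere holds everywhere. A Borel set is \emph{polar} if, from every starting point, $X$ a.s.\ avoids it at all positive times.

If $X$ is transient, then $|X_t|\to\infty$ a.s. Its potential density is $u^0=\sum_{k\ge1}u^{*k}$, and $\eta*u^0$ is locally integrable for finite $\eta$. If $X$ is recurrent, it spends infinite time in every ball, and the random walk with step density $u$ visits every ball infinitely often.

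Let $S\le\infty$ be a randomised stopping time. Put $\mu_S=P(X_S\in\cdot\,,S<\infty)$, and define the \emph{occupation density} $g_S$ by
$$E\Big[\int_0^S\f(X_t)\td t\Big]=\int\f(x)g_S(x)\td x,\qquad\f\ge0.$$
Multiply the identity
$$\1_{\{t<S\}}+\te{S-t}\1_{\{t\ge S\}}=\te{-t}+\int_0^{S\wedge t}\te{s-t}\td s$$
by $\f(X_t)$ and integrate with respect to $\td t\otimes P$. The strong Markov property gives
\begin{equation}\label{eq:occ}
g_S+\mu_S*u=\lambda*u+g_S*u\quad\text{a.e.}
\end{equation}

Let $\mu$ be a probability measure which charges no polar set. Write $B(x,\epsilon)$ for the open ball and $m_\epsilon(x)=\mu(B(x,\epsilon))/|B(x,\epsilon)|$. The \emph{additive functional of $\mu$} is the random measure
\begin{equation}\label{eq:A}
A(\td s)=\lim_{\epsilon\downarrow0}m_\epsilon(X_s)\td s\quad\text{on }(0,\infty).
\end{equation}
We check in Proposition \ref{prop:A} that this vague limit exists a.s. If $\mu$ has a density $f$, then $A(\td s)=f(X_s)\td s$. If $X$ has jointly continuous local times, then $A(\td s)=\int\mu(\td x)\td L^x_s$. In general $A$ may have atoms, and it may have infinite mass near time zero. We write $A(s,t)$ for the mass of the interval $(s,t)$.

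\section{The Skorokhod embedding problem}\label{sec:sep}

For a probability measure $\mu$ on $\R^d$ we study the problem
\begin{equation*}
(S)\qquad\text{construct a minimal $\mathbf F$-stopping time $T<\infty$ with $X_T\sim\mu$.}
\end{equation*}
By \eqref{eq:occ}, the occupation density of a solution satisfies the Poisson equation
\begin{equation}\label{eq:poisson}
g+\mu*u=\lambda*u+g*u\quad\text{a.e.}
\end{equation}
We call $\mu$ \emph{admissible} in the following two cases, and in each we fix a locally integrable solution $g\ge0$.
\begin{itemize}
\item $X$ is transient and Rost's condition $\mu*u^0\le\lambda*u^0$ holds. We take $g=\lambda*u^0-\mu*u^0$.
\item $X$ is recurrent and \eqref{eq:poisson} has a non-negative locally integrable solution. We take any such solution and subtract a constant so that $\operatorname{ess\,inf}g=0$.
\end{itemize}
We always use the version of $g$ which equals $\lambda*u+g*u-\mu*u$ wherever $\lambda*u+g*u$ is finite, and $+\infty$ elsewhere. It is non-negative everywhere. We put
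$$G_s=g(X_{s-}),\qquad s>0.$$
We shall see that $G$ is a.s.\ finite and left-continuous, with right limits, on $(0,\infty)$.

There are two solutions for a process started at the origin, according to whether $\Pi$ is finite or infinite. A third deals with initial laws that have a density.

\subsection{Solution for a finite L\'evy measure}

Let $q=\Pi(\R^d)<\infty$, and let $\sigma(s)$ be the first jump time of $X$ in $[s,\infty)$, with $\sigma(s)=\infty$ if $q=0$. Put
$$D(s,t)=\int_{[s,\,t\wedge\sigma(s))}\te{q(v-s)}A(\td v),\qquad0<s<t.$$

\begin{theorem}\label{thm:finite}
Let $\mu$ be admissible, and suppose that either
\begin{itemize}
\item[(a)] $\Pi$ is finite, $X$ has a non-zero Gaussian component, $\lambda=\delta_0$ and $\mu(\{0\})=0$; or
\item[(b)] $X$ is Brownian motion, $\lambda$ is arbitrary and $\mu$ charges no polar set.
\end{itemize}
Then
\begin{equation}\label{eq:T1}
T=\inf\{t>0: D(s,t)\ge G_s\text{ for some }s\in(0,t)\}
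\end{equation}
solves $(S)$, and $g_T=g$. For Brownian motion, \eqref{eq:T1} is \eqref{eq:BM}.
\end{theorem}

\subsection{Solution for an infinite L\'evy measure}

We first attach a \emph{clock} to a Borel function $j\ge0$. For $0\le a<t$, put $C(a,t)=\infty$ if $\inf_{(a,t]}G=0$. Otherwise put
\begin{equation}\label{eq:C}
C(a,t)=\int_{(a,t)}\exp\Big(\int_a^v\frac{j(X_s)}{G_s}\td s\Big)M(a,v)K(\td v),
\end{equation}
where
$$K(\td v)=\frac{A(\td v)}{G_v},\qquad M(a,v)=\te{-K^c(a,v)}\prod_{a<s<v}\big(1-K(\{s\})\big)$$
and $K^c$ is the diffuse part of $K$. We shall see that the atoms of $K$ have size at most one, so $C(a,t)$ is non-decreasing in $t$.

Now let $\Pi(\R^d)=\infty$. Choose a non-decreasing function $\beta:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{eq:beta}
\beta(\varrho)\le\varrho/10\ \text{ for all }\varrho,\qquad\Pi\big(|z|\ge\beta(\varrho)\big)\ge\varrho^{-6}\ \text{ for }\varrho\le1.
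\end{equation}
This is possible because $\Pi$ is infinite, and the choice does not involve $\mu$. Call a time $s>0$ a \emph{mark} if $X_s\ne0$ and $|\Delta X_s|\ge\beta(|X_s|)$. Let $\gamma_t$ be the last mark in $(0,t)$, when there is a last one.

\begin{theorem}\label{thm:infinite}
Suppose that $\Pi$ is infinite, $\lambda=\delta_0$, and $\mu$ is admissible with $\mu(\{0\})=0$. Let $C$ be the clock attached to
\begin{equation}\label{eq:j}
j(x)=\int_{|z|\ge\beta(|x|)}g(x-z)\Pi(\td z),\qquad x\neq0.
\end{equation}
Then
\begin{equation}\label{eq:T2}
T=\inf\{t>0:\gamma_t\text{ exists and }C(\gamma_t,t)\ge1\}
\end{equation}
solves $(S)$, and $g_T=g$.
\end{theorem}

A Gaussian component may or may not be present here.

\subsection{Solution for initial laws with a density}

In this case no restarts are needed and no process satisfying Assumption \ref{as} is excluded.

\begin{theorem}\label{thm:density}
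Suppose that $\lambda$ has a density $\ell$ and that $\mu$ is admissible. Let $C$ be the clock attached to $j=\ell$. Then $T=\inf\{t>0:C(0,t)\ge1\}$ solves $(S)$, and $g_T=g$.
\end{theorem}

\subsection{On minimality, admissibility and integrability}

The next lemma reduces $(S)$, minimality included, to a statement about occupation densities.

\begin{lemma}\label{lem:min}
Let $\mu$ be admissible and let $S$ be a randomised stopping time. Suppose that $w=g-g_S$ satisfies $0\le w\le w*u$ a.e. Then $g_S=g$, $S<\infty$ a.s., $X_S\sim\mu$ and $S$ is minimal.
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:occ} from \eqref{eq:poisson} gives
\begin{equation}\label{eq:w}
\mu*u-\mu_S*u=w*u-w\ge0.
\end{equation}
If $X$ is transient, then $w\le w*u^{*k}\le\sum_{i>k}\lambda*u^{*i}\to0$ a.e.

If $X$ is recurrent, then $S<\infty$ a.s., because $g_S$ is locally integrable. So the left-hand side of \eqref{eq:w} has integral zero, and $w=w*u$. For continuous $\f\ge0$ with compact support, $w*\f$ is continuous and satisfies the same equation. It is therefore a non-negative martingale along the random walk with step density $u(-\cdot)$. This martingale converges while the walk visits every ball infinitely often, so $w*\f$ is constant. Hence $w$ is a.e.\ constant, and the constant is zero since $w\le g$ and $\operatorname{ess\,inf}g=0$.

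In both cases $w=0$, so $\mu_S*u=\mu*u$. The Fourier transform $1/(1+\Psi)$ of $u$ has no zeros, so $\mu_S=\mu$, and in particular $S<\infty$ a.s.

Finally, let $R\le S$ also embed $\mu$. Then $w'=g-g_R$ is non-negative, and $w'=w'*u$ by \eqref{eq:occ} and \eqref{eq:poisson}. By what we have just proved, $g_R=g=g_S$. Thus $E\int_R^S\1_{\{|X_t|\le n\}}\td t=0$ for all $n$, and $R=S$ a.s.
\end{proof}

Together with the theorems, this identifies the admissible laws and the laws with an integrable embedding. A tilde denotes the Fourier transform.

\begin{cor}\label{cor}
Suppose either that $\lambda$ has a density, or that $\lambda=\delta_0$, $\mu(\{0\})=0$ and $X$ is not a compound Poisson process with drift.

(i) The law $\mu$ is admissible if and only if it is embedded by a randomised stopping time $S$ with $g_S$ locally integrable. If $X$ is transient, every $g_S$ is locally integrable.

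(ii) The law $\mu$ is embedded by a randomised stopping time of finite mean if and only if
\begin{equation}\label{eq:fourier}
\Psi\tilde g=\tilde\lambda-\tilde\mu\quad\text{for some non-negative }g\in L^1(\R^d).
\end{equation}
In that case our stopping time, built from this $g$, has $E[T]=\int g\,\td x$.
\end{cor}

\begin{proof}
(i) Admissible laws are embedded by Theorems \ref{thm:finite}--\ref{thm:density}. The converse follows from \eqref{eq:occ} in the recurrent case, and from $\lambda*u^0=g_S+\mu_S*u^0$ in the transient case.

(ii) For $g\in L^1$, equation \eqref{eq:fourier} is the Fourier transform of \eqref{eq:poisson}. Since $E[S]=\int g_S\,\td x$, the condition is necessary. Conversely, an integrable solution $g\ge0$ has $\operatorname{ess\,inf}g=0$. In the transient case $g*u^{*k}\to0$ a.e., because the sum over $k$ is locally integrable, so iterating \eqref{eq:poisson} gives $g=\lambda*u^0-\mu*u^0$. In both cases the theorems apply with this $g$, and $E[T]=\int g_T\,\td x$.
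\end{proof}

Compound Poisson processes with drift have to be excluded. Take $X_t=t+N_t$, with $N$ a Poisson process, and let $\mu$ be the law of $X$ at an independent time which is uniform on $(0,1)$. The process visits $(0,1)$ only before its first jump, and on the event that an $\mathbf F$-stopping time precedes this jump it is constant. So no $\mathbf F$-stopping time produces the diffuse mass of $\mu$ on $(0,1)$. The condition $\mu(\{0\})=0$ cannot be dropped either. If $\{0\}$ is polar, Blumenthal's zero-one law rules out $0<\mu(\{0\})<1$.

Two restrictions do come from our method. One is Assumption \ref{as}. The other is that, for recurrent $X$, we do not treat laws all of whose embeddings have an occupation measure that is not locally finite.

\subsection{On the solutions of Bertoin and Le Jan \cite{blj} and of D\"oring et al.\ \cite{dgpr}}

The functional $K=A/G$ goes back to Bertoin and Le Jan. Their optimal solution stops when $K(0,t)$ exceeds $L^0_t/g(0)$, where $L^0$ is the local time at the starting point. For linear Brownian motion, Cox, Hobson and Ob\l\'oj \cite{cho} showed that one may instead stop when $K$ exceeds an independent exponential variable. When the starting point is polar there is no local time to compare $K$ with. Theorems \ref{thm:finite} and \ref{thm:infinite} provide substitutes which need no independent variable.

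When $\mu$ also has a density $f$, the clock in Theorem \ref{thm:density} is
$$\int_0^t\exp\Big(\int_0^v\frac{\ell-f}{g}(X_s)\td s\Big)\frac fg(X_v)\td v$$
until $g(X)$ reaches zero. This is the formula of \cite{dgpr}. It is proved there by a Fokker--Planck argument, for $d=1$, integrable $g$, and strictly positive, sufficiently smooth $\ell$ and $f$; Assumption \ref{as} is not needed in that setting. What Theorem \ref{thm:density} adds is that, under Assumption \ref{as}, the formula holds in any dimension, for any $\ell$ and any admissible $\mu$. Theorem \ref{thm:infinite} restarts the same clock at each mark. The function \eqref{eq:j} is the density of the points at which marked jumps land, and it plays the part of $\ell$.

Versions of the criterion \eqref{eq:fourier} appear in \cite{blj} for symmetric recurrent processes with local times, and in \cite{dgpr} for the smooth laws just described.

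\subsection{Examples}

In these examples $\lambda=\delta_0$.

For Brownian motion put $a(x)=|x|$ if $d=1$, $a(x)=\pi^{-1}\log|x|$ if $d=2$, and $a(x)=-\frac12\pi^{-d/2}\Gamma(\frac d2-1)|x|^{2-d}$ if $d\ge3$. Then $a*u-a=u$. Provided $\int a^+\td\mu<\infty$, it follows that
\begin{equation}\label{eq:ga}
g(x)=\int\big(a(x-y)-a(x)\big)\mu(\td y)+c
\end{equation}
solves \eqref{eq:poisson}. For $d\ge3$ we take $c=0$, and $\mu$ is admissible exactly when $g\ge0$. For $d\le2$, $\mu$ is admissible when the integral is bounded below, and $c$ is fixed by $\operatorname{ess\,inf}g=0$. To apply \eqref{eq:BM} one only has to keep track of the number $\inf_{s<t}(g(X_s)-A(s,t))$.

For the isotropic stable process with $\Psi(\xi)=|\xi|^\alpha$ and $\alpha<\min(d,2)$, formula \eqref{eq:ga} holds with $c=0$ and with $-a=u^0$ the Riesz kernel, a multiple of $|x|^{\alpha-d}$. For the Cauchy process on the line it holds with $a(x)=\pi^{-1}\log|x|$. In both cases Theorem \ref{thm:infinite} applies with $\beta(\varrho)$ a small multiple of $\min(\varrho^{6/\alpha},\varrho)$.

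Finally, let $X$ be as in \cite{op}: spectrally negative, of unbounded variation, not drifting to $-\infty$, with scale function $W$. If $X$ drifts to $+\infty$, then $u^0(y)=W(\infty)-W(-y)$, and so
$$g(y)=\int W(x-y)\mu(\td x)-W(-y).$$
Every law on $\R\setminus\{0\}$ which satisfies Rost's condition $g\ge0$ is covered. If $X$ oscillates, it is shown in \cite{op} that
$$V_\mu(y)=\int\big(W(x)+W(-y)-W(x-y)\big)\mu(\td x)$$
is the occupation density under $P_\mu$ up to the hitting time of zero. By \eqref{eq:occ}, $V_\mu+u=\mu*u+V_\mu*u$. Hence $\mu$ is admissible whenever $V_\mu$ is bounded, with $g=\sup V_\mu-V_\mu$. In particular we can embed the exit law from an interval, which is shown in \cite{op} to lie outside the scope of the construction given there.

\section{Time reversal calculations}\label{sec:rev}

The tools in this section are classical. Lemma \ref{lem:switch} is a form of Hunt's switching identity \cite[Ch.~VI]{bg}, written with the measure that F\"ollmer \cite{follmer} associates with a supermartingale. Proposition \ref{prop:A} is a pathwise form of the Revuz correspondence \cite{revuz}. We include proofs because we need these facts for path-dependent stopping times and for a source which may be polar. Throughout, $\mu$ is admissible.

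\subsection{The reversed path}

Let $Z$ be the coordinate process on the space $\hat\Omega$ of c\`adl\`ag paths, with shifts $\theta_r$. Let $\hP_x$ be the law of $x-X$ under $P_0$, and put $\hP=\int\hP_x\td x$. Let $\mathcal G_r$ be the universal completion of $\sigma(Z_s:s\le r)$. Stopping times on $\hat\Omega$ refer to $(\mathcal G_{r+})$, and martingale properties under $\hP$ are understood conditionally on $Z_0$. From now on $\f\ge0$ is a bounded Borel function with compact support. Inside an integral over $\hat\Omega$ it stands for $\f(Z_0)$.

For a $\sigma$-finite measure $\eta$ on $\R^d$, define a measure $Q_\eta$ on $(0,\infty)\times\hat\Omega$, whose first coordinate we call $t$, by
$$Q_\eta[H]=\int_0^\infty\td t\int\eta(\td y)\,E_0\big[H\big(t,(y+X_t-X_r)_{r\ge0}\big)\big].$$
It has the following properties.
\begin{itemize}
\item[(R1)] For given $t$, the path $(Z_r)_{r<t}$ is distributed as $(X_{(t-r)-})_{r<t}$ under $P_\eta$, and $Z_{t-}=Z_t=y$ is the starting point of $X$.
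\item[(R2)] If $F\ge0$ is $\mathcal G_r$-measurable, then $Q_\eta[F\te{r-t};t>r]=\hE[F\,\eta*u(Z_r)]$.
\item[(R3)] If $\eta(\td y)=f(y)\td y$, then $Q_\eta[H]=\hE\int_0^\infty H(t,Z)f(Z_t)\td t$.
\end{itemize}
Here (R1) is the duality lemma \cite[Lemma II.2]{bert}. For (R2), integrate first over $t$ and the independent increment $X_t-X_r$. For (R3), substitute $x=y+X_t$.

By (R2), a $\hP$-null set in $\mathcal G_r$ is $Q_\eta$-null on $\{t>r\}$. We use this in two ways. First, the event $\{\rho<t\}$ for a stopping time $\rho$, and the left limit at $t$ of an adapted process, are $Q_\eta$-a.e.\ independent of the adapted version chosen under $\hP$. Second, by (R1), a local path property which holds $\hP$-a.e.\ holds $P$-a.s.\ for $X$ on $(0,\infty)$, with the direction of time reversed. For instance, $g(Z)$ is finite and c\`adl\`ag $\hP$-a.e., since $g$ is a difference of two $1$-excessive functions for $-X$ which are finite a.e. This gives the regularity of $G$ announced in Section \ref{sec:sep}.

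\begin{lemma}\label{lem:switch}
Suppose that $h=\eta*u$ is locally integrable. For every stopping time $\rho$,
\begin{equation}\label{eq:switch}
\hE[\f\,\te{-\rho}h(Z_\rho);\rho<\infty]=Q_\eta[\f\,\te{-t};\rho<t].
\end{equation}
If $\rho$ is bounded, then, with all terms finite,
\begin{equation}\label{eq:dynkin}
\hE\Big[\f\Big(h(Z_0)-h(Z_\rho)+\int_0^\rho h(Z_r)\td r\Big)\Big]=Q_\eta[\f;t\le\rho].
\end{equation}
\end{lemma}

\begin{proof}
By (R2), \eqref{eq:switch} holds for $\rho_k=2^{-k}(\lfloor2^k\rho\rfloor+1)$. As $k\to\infty$, the right-hand side converges monotonically. On the left, the integrands converge by right-continuity, and by optional sampling their integrals are at most that of the limit. They therefore converge in $L^1$, which proves \eqref{eq:switch}.

For bounded $\rho$ the same argument gives $\hE[\f h(Z_\rho)]=Q_\eta[\f\te{\rho-t};\rho<t]$. By (R2) we also have
$$\hE[\f h(Z_0)]=Q_\eta[\f\te{-t}],\qquad\hE\Big[\f\int_0^\rho h(Z_r)\td r\Big]=Q_\eta\big[\f(\te{\rho\wedge t-t}-\te{-t})\big].$$
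If $\rho\le n$, each of these three quantities is at most $\te n\int\f h\,\td x$. Combining them gives \eqref{eq:dynkin}.
\end{proof}

\begin{lemma}\label{lem:polar}
In each of Theorems \ref{thm:finite}--\ref{thm:density}, $\mu$ charges no polar set.
\end{lemma}

\begin{proof}
Polar sets are Lebesgue null. It is therefore enough to show that $\mu(B)=0$ for every compact polar set $B$ with $\lambda(B)=0$. Put $\eta=\lambda+g\,\td x$, and let $\rho_k$ be the entrance time of $Z$ into the open $1/k$-neighbourhood of $B$. Since $\mu*u\le\eta*u$, equation \eqref{eq:switch} gives
$$\int\f\,(\mu|_B*u)\td x\le Q_\mu[\f\te{-t};\rho_k<t]\le Q_\eta[\f\te{-t};\rho_k<t].$$
By quasi-left-continuity, the entrance times of $X$ into these neighbourhoods increase to its entrance time into $B$, which is infinite $P_\eta$-a.e. By (R1) and dominated convergence, the right-hand side tends to zero. As $\f$ is arbitrary, $\mu(B)=0$.
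\end{proof}

\subsection{The additive functional}

\begin{prop}\label{prop:A}
Suppose that $\mu$ charges no polar set. There are predictable non-decreasing processes $\hA$ and $\hL$, null at zero, such that:
\begin{itemize}
\item[(i)] $\hE\int H\td\hA=Q_\mu[H]$ for measurable $H\ge0$, and $\hE\int H\td\hL\le Q_\lambda[H]$ for predictable $H\ge0$;
\item[(ii)] $m_\epsilon(Z_r)\td r\to\td\hA_r$ vaguely on $[0,\infty)$, $\hP$-a.e.;
\item[(iii)] $g(Z)-\hA+\hL$ is a local martingale.
\end{itemize}
\end{prop}

\begin{proof}
Let $\eta$ be $\mu$ or $\lambda$, and put $h=\eta*u$. The process $S^\eta_r=h(Z_r)-\int_0^rh(Z_s)\td s$ is a supermartingale. Let $B^\eta$ be the predictable non-decreasing process for which $S^\eta+B^\eta$ is a local martingale. We set $\hA=B^\mu$ and $\hL=B^\lambda$.

(i) Let $\rho_k=\inf\{r:\int_0^r\1_{\{h(Z_s)>k\}}\td s>0\}$. Then, $\hP$-a.e., $\rho_k\uparrow\infty$ and $h(Z)\le k$ on $[0,\rho_k)$. So $S^\eta$ stopped at $\rho_k\wedge n$ is dominated by an integrable variable. For bounded $\rho$, \eqref{eq:dynkin} now gives
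$$\hE[\f B^\eta_{\rho\wedge\rho_k}]=Q_\eta[\f;t\le\rho\wedge\rho_k].$$
The intervals $(0,\rho]$ form a $\pi$-system which generates the predictable $\sigma$-field. Hence, for predictable $H\ge0$,
\begin{equation}\label{eq:doleans}
\hE\int H\td B^\eta=Q_\eta[H;\ h(Z)\text{ is essentially bounded on }(0,t)].
\end{equation}
This proves the claim about $\hL$.

Take $\eta=\mu$. Let $N$ be the Borel set of points $y$ such that, with positive $P_y$-probability, $h(X)$ is essentially unbounded on some bounded interval. By (R1) and (R3) for Lebesgue measure, $N$ is Lebesgue null. By Assumption \ref{as}, $P_x(X_s\in N)=0$ for every $x$ and almost every $s$. The Markov property then shows that, $P_x$-a.s., $h(X)$ is essentially bounded on compact subsets of $(0,\infty)$. If $N$ were not polar, then for some $x$ the section theorem would give a stopping time $\tau>0$ with $P_x(X_\tau\in N,\tau<\infty)>0$. The strong Markov property at $\tau$ would contradict the previous statement. So $N$ is polar and $\mu(N)=0$. By (R1), the restriction in \eqref{eq:doleans} can be dropped.

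Now let $H\ge0$ be measurable. Let ${}^pH(t,\omega)$ be the mean of $H(t,\cdot)$ over the path which follows $\omega$ on $[0,t)$ and then continues from $\omega_{t-}$ with law $\hP_{\omega_{t-}}$. By the strong Markov property and quasi-left-continuity, ${}^pH$ is a predictable projection of $H$ under $\hP$. By independence of increments, $Q_\mu[H]=Q_\mu[{}^pH]$. Since $\hA$ is predictable, (i) follows.

(ii) Apply (i) with $H=\1_{\{t\le r\}}\f(Z_0)F(Z_0-Z)$, for arbitrary $\f$ and $F\ge0$. For $P_0$-almost every path $X$ and all rational $r$, we find that the measure $\int_0^r\mu(\td x-X_s)\td s$ has density $x\mapsto\hA_r(x-X)$. Lebesgue's differentiation theorem gives $\int_0^rm_\epsilon(x-X_s)\td s\to\hA_r(x-X)$ for almost every $x$. This is (ii).

(iii) By \eqref{eq:dynkin} and (R3) for $\eta=g\,\td x$, the process $g*u(Z_r)+\int_0^r(g-g*u)(Z_s)\td s$ is a martingale. By \eqref{eq:poisson}, adding $S^\lambda-S^\mu$ to it gives $g(Z)$.
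\end{proof}

By (ii), the limit \eqref{eq:A} exists $P$-a.s. Under the correspondence (R1),
\begin{equation}\label{eq:dict}
g(Z_r)=G_{t-r},\qquad\hA_r=A([t-r,t)),\qquad0\le r<t.
\end{equation}

We also need to know the jumps. The jump times of $Z$ are totally inaccessible, so $\hA$ and $\hL$ do not jump when $Z$ does. By the martingale representation theorem for L\'evy processes, a local martingale jumps only when $Z$ does. Hence
\begin{equation}\label{eq:jumps}
\Delta g(Z)_r=\Delta\hA_r-\Delta\hL_r\quad\text{whenever }\Delta Z_r=0.
\end{equation}
If $\lambda=\delta_0$ and $\mu(\{0\})=0$, then by (i) the set $\{r:Z_{r-}=0\}$ carries $\td\hL$ and is not charged by $\td\hA$. If $\lambda$ has a density, then $\hL$ is continuous by (i) and (R3). In both cases \eqref{eq:jumps} gives $\Delta\hA_r\le g(Z_r)$ for all $r$. This is why the atoms of $K$ have size at most one.

\subsection{Two identities and a verification lemma}

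We continue to assume that $\mu$ charges no polar set.

\begin{lemma}\label{lem:id}
For every bounded stopping time $\rho$,
\begin{equation}\label{eq:master}
\int\f g\,\td x=\hE\big[\f\big(g(Z_\rho)-\hA_\rho\big)\big]+Q_\lambda[\f;t\le\rho].
\end{equation}
More generally, let $V$ be a difference of two bounded, non-negative, non-increasing, right-continuous adapted processes. Then
\begin{equation}\label{eq:masterV}
\begin{split}
\hE[\f g(Z_0)V_0]={}&\hE\Big[\f\Big(g(Z_\rho)V_\rho-\int_{(0,\rho]}g(Z_r)\td V_r-\int_{(0,\rho]}V_{r-}\td\hA_r\Big)\Big]\\
&+Q_\lambda[\f V_{t-};t\le\rho].
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Add \eqref{eq:dynkin} for $\eta=\lambda$ and $\eta=g\,\td x$, and subtract it for $\eta=\mu$. The three functions $h$ combine to $g$. By (R3), the term $\hE[\f\int_0^\rho g(Z_r)\td r]$ appears on both sides and cancels. Since $Q_\mu[\f;t\le\rho]=\hE[\f\hA_\rho]$, we get \eqref{eq:master}.

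For $V=\1_{[0,\tau)}$ with $\tau$ a stopping time, \eqref{eq:masterV} is \eqref{eq:master} at $\rho\wedge\tau$, with $\hE[\f g(Z_0);\tau=0]$ removed from both sides. A non-increasing $V$ with values in $[0,b]$ equals $\int_0^b\1_{[0,\tau_c)}\td c$, where $\tau_c=\inf\{r:V_r\le c\}$. Fubini's theorem and linearity complete the proof.
\end{proof}

\begin{lemma}\label{lem:verify}
Let $S$ be a randomised stopping time. Suppose that there are functionals $N_n\ge0$ on $\hat\Omega$, for real $n>0$, such that $N_{n+r}\le N_n\circ\theta_r$ $\hP$-a.e.\ for all $n,r>0$, and
\begin{equation}\label{eq:verify}
\int\f g\,\td x=\hE[\f N_n]+E\Big[\int_0^{S\wedge n}\f(X_t)\td t\Big]\quad\text{for all }\f\text{ and }n.
\end{equation}
Then the conclusions of Lemma \ref{lem:min} hold.
\end{lemma}

\begin{proof}
Put $w_n(x)=\hE_x[N_n]$. By \eqref{eq:verify}, $w_n=g-g_{S\wedge n}$ a.e., and this decreases to $w=g-g_S\ge0$. The Markov property gives $w(x)\le w_{n+r}(x)\le\hE_x[w_n(Z_r)]$ for almost every $x$. Integrating against $\te{-r}\td r$ yields $w\le w_n*u$ a.e. Since $g*u<\infty$ a.e., dominated convergence gives $w\le w*u$.
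\end{proof}

\section{Proofs of Theorems 1, 2 and 3}\label{sec:proofs}

Each of our times $T$ is the d\'ebut of a set determined by the past of $X$, and is an $\mathbf F$-stopping time because $\mathbf F$ satisfies the usual conditions.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We first check that $\hL$ is continuous. In case (a) with $d\ge2$, the range of a Brownian motion with drift, degenerate or not, is Lebesgue null. As $Z$ has finitely many jumps in finite time, the set $\{r:Z_{r-}=0\}$ is then $\hP$-a.e.\ empty, and $\hL=0$.

In the other cases it is enough to show that $\lambda*u(Z)$ jumps only when $Z$ does, since $S^\lambda+\hL$ is a local martingale. In case (a) with $d=1$ this holds because $u$ is continuous when there is a Gaussian component \cite[Ch.~II.5]{bert}. In case (b), the measure $\hP$ is invariant under time reversal on bounded intervals, so the right-continuous process $\lambda*u(Z)$ is also left-continuous. For Brownian motion the same argument shows that $\hA$ is continuous. Hence $A$ has no atoms, and \eqref{eq:T1} reduces to \eqref{eq:BM}.

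Let $J_r$ be the number of jumps of $Z$ in $(0,r]$. Let $b_r$ be the time of the last one, with $b_r=0$ if there is none. Put
$$\hD_r=\int_{(b_r,r]}\te{q(r-v)}\td\hA_v,\qquad\rho=\inf\{r>0:g(Z_r)\le\hD_r\}.$$
Since $\hA$ and $J$ have no common jumps,
$$\td\hD_r=\td\hA_r+\hD_{r-}(q\,\td r-\td J_r).$$
Now $J$ is a Poisson process of rate $q$, $\hD_r\le\te{qr}\hA_r$, and $\hE[\hA_r]=r$. Therefore
\begin{equation}\label{eq:DA}
\hE[\f\hD_{\rho\wedge n}]=\hE[\f\hA_{\rho\wedge n}].
\end{equation}

We claim that there is no overshoot, that is, $g(Z_\rho)=\hD_\rho$ on $\{\rho<\infty\}$. Right-continuity gives $0\le g(Z_\rho)\le\hD_\rho$. If $\rho=0$, or if $Z$ jumps at $\rho$, then $\hD_\rho=0$ and the claim follows. Otherwise $g(Z)-\hD$ is positive on $(0,\rho)$ and, by \eqref{eq:jumps}, continuous at $\rho$. The claim follows again.

Apply \eqref{eq:master} at $\rho\wedge n$. With \eqref{eq:DA} and the claim, it becomes
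$$\int\f g\,\td x=\hE[\f N_n]+Q_\lambda[\f;t\le\rho\wedge n],\qquad N_n=\big(g(Z_n)-\hD_n\big)\1_{\{\rho>n\}}.$$
By \eqref{eq:dict}, $\hD_r$ corresponds to $D(t-r,t)$. So $\{t\le\rho\}$ corresponds to the event that $D(s,t)<G_s$ for all $s\in(0,t)$. As $D(s,t)$ is non-decreasing in $t$, this event lies between $\{T>t\}$ and $\{T\ge t\}$. Thus \eqref{eq:verify} holds with $S=T$.

Finally, $\hD_v\circ\theta_r\le\hD_{r+v}$ for all $v$. Hence $\rho>n+r$ implies $\rho\circ\theta_r>n$, and $N_{n+r}\le N_n\circ\theta_r$. Lemma \ref{lem:verify} completes the proof.
\end{proof}

Theorems \ref{thm:infinite} and \ref{thm:density} rest on a common computation. In the setting of Theorem \ref{thm:infinite}, fix $\delta\in(0,1)$ and call a mark $s$ a \emph{$\delta$-mark} if $\delta\le|X_s|\le1/\delta$. Put $j_\delta=j\1_{\{\delta\le|x|\le1/\delta\}}$ and $\ell=0$. In the setting of Theorem \ref{thm:density}, there are no $\delta$-marks and $j_\delta=0$. In both settings let $C^\delta$ be the clock attached to $j_\delta+\ell$.

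The $\delta$-marks $\sigma_1<\sigma_2<\cdots$ are times of jumps of size at least $\beta(\delta)$, so they do not accumulate. We put $\sigma_i=\infty$ if there are fewer than $i$ of them. Define
\begin{equation}\label{eq:Sigma}
\Sigma_t=\1_{\{\inf_{(0,t]}G>0\}}\ \lim_{a\downarrow0}\big(1-C^\delta(a,\sigma_1\wedge t)\big)^+\prod_{i:\,\sigma_i<t}\1_{\{C^\delta(\sigma_i,\sigma_{i+1}\wedge t)<1\}}.
\end{equation}
The proof below shows that the limit exists. The process $\Sigma$ is non-increasing. It is predictable, being built from left-continuous adapted processes.

\begin{lemma}\label{lem:clock}
There are functionals $N_n\ge0$ with $N_{n+r}\le N_n\circ\theta_r$ such that
$$\int\f g\,\td x=\hE[\f N_n]+\int_0^nE[\f(X_t)\Sigma'_t]\td t,$$
where $\Sigma'=\Sigma$ in the setting of Theorem \ref{thm:infinite}, and $\Sigma'=\1_{\{\Sigma>0\}}$ in that of Theorem \ref{thm:density}.
\end{lemma}

\begin{proof}
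We first show that $j_\delta$ is integrable. Let $\Pi'$ be the restriction of $\Pi$ to $\{|z|\ge\beta(\delta)\}$. Decomposing at the first jump of this size gives $U\ge U'*\Pi'*U$ for a non-zero measure $U'$. Since $g*u$ is locally integrable, so is $g*\Pi'$. This function dominates $j_\delta$, which has bounded support.

Under time reversal, $\delta$-marks become the times $r$ with $\delta\le|Z_{r-}|\le1/\delta$ and $|\Delta Z_r|\ge\beta(|Z_{r-}|)$. Call this set of times $\mathcal M$. By the compensation formula and \eqref{eq:j}, for bounded predictable $H\ge0$,
\begin{equation}\label{eq:comp}
\hE\Big[\sum_{r\in\mathcal M,\,r\le n}H_r\,g(Z_r)\Big]=\hE\Big[\int_0^nH_r\,j_\delta(Z_r)\td r\Big]<\infty.
\end{equation}

Let $\tau_k=\inf\{r\ge0:g(Z_r)\le1/k\}$. We define a process $V$ on the intervals $[0,\tau_k]$. It starts from $V_0=1$. Between the times of $\mathcal M$ it solves the linear equation
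\begin{equation}\label{eq:V}
g(Z_r)\td V_r=-V_{r-}\td\hA_r-(1-V_r)(j_\delta+\ell)(Z_r)\td r
\end{equation}
until it reaches zero, where it stays for ever. At $r\in\mathcal M$ it is reset to $\1_{\{V_{r-}>0\}}$. Outside $\mathcal M$ it jumps only when $\hA$ does. Since $\Delta\hA_r\le g(Z_r)$, the process $V$ takes values in $[0,1]$, and it is non-increasing between resets.

Put $H_r=(1-V_{r-})\1_{\{V_{r-}>0\}}$. For $\rho\le\tau_k$ we have
$$-\int_{(0,\rho]}g(Z_r)\td V_r-\int_{(0,\rho]}V_{r-}\td\hA_r=\int_0^\rho H_r(j_\delta+\ell)(Z_r)\td r-\sum_{r\in\mathcal M,\,r\le\rho}H_r\,g(Z_r).$$
Let $\kappa=\tau_k\wedge n$, and let $\rho$ be the minimum of $\kappa$ and the $m$-th point of $\mathcal M$. The total variation of $V$ on $[0,\rho]$ is at most $2m+1$, so \eqref{eq:masterV} applies to $V$ stopped at $\rho$. By \eqref{eq:comp}, the term in $j_\delta$ cancels the sum in expectation. Also by \eqref{eq:comp}, the variables $\f g(Z_\rho)$ have an integrable bound which does not depend on $m$. Letting $m\to\infty$ gives
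\begin{equation}\label{eq:kappa}
\int\f g\,\td x=\hE[\f g(Z_\kappa)V_\kappa]+\hE\Big[\f\int_0^\kappa H_r\ell(Z_r)\td r\Big]+Q_\lambda[\f V_{t-};t\le\kappa].
\end{equation}
In the setting of Theorem \ref{thm:infinite} the middle term vanishes. In that of Theorem \ref{thm:density}, (R3) shows that the last two terms add up to $Q_\lambda[\f\1_{\{V_{t-}>0\}};t\le\kappa]$.

Now let $k\to\infty$. Since $g(Z_{\tau_k})\le1/k$ when $\tau_k<\infty$, the first term on the right of \eqref{eq:kappa} tends to $\hE[\f N_n]$, where
$$N_n=g(Z_n)V_n\1_{\{\inf_{[0,n]}g(Z)>0\}}.$$
The evolution of $V$ preserves the order of initial values, and $V_r\le1=V_0\circ\theta_r$. Hence $N_{n+r}\le N_n\circ\theta_r$. By \eqref{eq:dict}, the events $\{t\le\tau_k\}$ increase to the event corresponding to $\{\inf_{(0,t]}G>0\}$.

It remains to see that on this event $V_{t-}$ corresponds to $\Sigma_t$. Fix $b\le t$ and let $a$ decrease from $b$. By \eqref{eq:C}, the function $c(a)=C^\delta(a,b)$ starts from zero and has increments
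$$\big(1-c(a)\big)K(\td a)+c(a)\frac{(j_\delta+\ell)(X_a)}{G_a}\td a.$$
This is equation \eqref{eq:V} for $1-V$, in reversed time. Because the atoms of $K$ are at most one, $c$ stays at or above $1$ once it has reached $1$. So, started from $1$ at time $b$, and with no $\delta$-mark in $(a,b)$, the process $V$ arrives at time $a$ with the value $(1-c(a))^+$, which is monotone in $a$. Applying this on the successive intervals between $\delta$-marks, from $t$ down to $0$, gives \eqref{eq:Sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By (R1) and (R3), both $A(0,t)$ and $\int_0^t\ell(X_s)\td s$ are a.s.\ finite. Hence $\Sigma_t=(1-C(0,t))^+$, and the event $\{\Sigma_t>0\}$ lies between $\{T>t\}$ and $\{T\ge t\}$. Lemmas \ref{lem:clock} and \ref{lem:verify} give the result.
\end{proof}

For Theorem \ref{thm:infinite}, Lemma \ref{lem:clock} provides an embedding which is randomised only before the first $\delta$-mark. To let $\delta\to0$ we need to know that $X$ cannot leave or approach the origin without marks.

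\begin{lemma}\label{lem:marks}
In the setting of Theorem \ref{thm:infinite}, the following holds a.s.\ for every $n$ and all $\varrho=2^{-k}$ with $k$ large enough. No open subinterval of $(0,n)$ which is free of marks contains both a time at which $|X|\le\varrho/10$ and a time at which $|X|>\varrho$.
\end{lemma}

\begin{proof}
By Assumption \ref{as}, $X$ spends no time in the countable set $\{x:\Pi(\{-x\})>0\}$, so it a.s.\ never jumps onto $0$. By \eqref{eq:beta}, it follows that
\begin{equation}\label{eq:small}
|\Delta X_s|\le|X_s|/10\quad\text{whenever $s$ is not a mark.}
\end{equation}
Suppose that an interval as in the statement exists. Start from the time at which $|X|\le\varrho/10$, and move towards the other time for as long as $|X|\le\varrho$. By \eqref{eq:small}, this gives an interval $I$ without marks, on which $|X|\le\varrho$ and on which $X$ oscillates by at least $0.8\varrho$. All jumps in $I$ are smaller than $\beta(\varrho)\le\varrho/10$.

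Put $h=\varrho^5$. By \eqref{eq:beta}, the probability that some interval $(ih,(i+1)h)\subset(0,n)$ contains no jump of size at least $\beta(\varrho)$ is at most $nh^{-1}\te{-1/\varrho}$. Outside this event, $I\subset[ih,(i+2)h]$ for some $i\le n/h$.

Let $\zeta_0=ih$ and $\zeta_{l+1}=\inf\{s>\zeta_l:|X_s-X_{\zeta_l}|>\varrho/10\}$. Then $\zeta_2\le(i+2)h$, since otherwise the oscillation on $I$ would be at most $0.2\varrho+0.1\varrho+0.2\varrho$. Removing the jumps larger than one and applying Doob's inequality gives
$$P_0\Big(\sup_{s\le2h}|X_s|\ge\varrho/10\Big)\le ch/\varrho^2$$
for a constant $c$ depending only on $X$. By the strong Markov property, the probability that $\zeta_2\le(i+2)h$ for some $i\le n/h$ is at most $(n/h+1)(ch/\varrho^2)^2=O(\varrho)$. Both bounds are summable over $\varrho=2^{-k}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
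Let $\xi$ be independent of $X$ and uniform on $(0,1)$. Write $\Sigma^\delta$ for the process \eqref{eq:Sigma}, and put $T^\delta=\inf\{t>0:\Sigma^\delta_t\le\xi\}$. Given $X$, the probability that $T^\delta>t$ is $\Sigma^\delta_t$ for all but countably many $t$. By Lemmas \ref{lem:clock} and \ref{lem:verify},
\begin{equation}\label{eq:Tdelta}
T^\delta<\infty\text{ a.s.},\qquad X_{T^\delta}\sim\mu,\qquad g_{T^\delta}=g.
\end{equation}
We compare $T^\delta$ with $T$ as $\delta\to0$.

Suppose that $a=\gamma_t$ exists and $C(a,t)\ge1$. The process does not vanish identically on $(a,t)$, so by Lemma \ref{lem:marks} it is bounded away from $0$ on $[a,t)$. For small $\delta$, the time $a$ is therefore a $\delta$-mark and $C^\delta(a,t)=C(a,t)$, whence $\Sigma^\delta_t=0$. This shows that
\begin{equation}\label{eq:upper}
\limsup_{\delta\to0}T^\delta\le T\quad\text{a.s.}
\end{equation}

For the opposite bound, fix $n$ and $\epsilon>0$. Let $\Omega_\delta$ be the event that $\sup_{[0,n]}|X|\le1/\delta$ and that the conclusion of Lemma \ref{lem:marks} holds for some $\varrho=2^{-k}$ with $10\delta<\varrho<\epsilon$. Then $P(\Omega_\delta)\to1$. We claim that
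\begin{equation}\label{eq:claim}
T\le T^\delta\quad\text{a.s.\ on }\Omega_\delta\cap\{T^\delta<n,\ |X_{T^\delta}|>\epsilon\}.
\end{equation}
Marks cannot accumulate while $X$ is bounded away from $0$. On the event in \eqref{eq:claim} we can therefore choose $t_1\in(T^\delta,n)$ such that $(T^\delta,t_1)$ contains no mark and $|X|>\epsilon$ there. Let $(a,t_1)$ be the longest interval without marks which ends at $t_1$. By the definition of $\Omega_\delta$, $|X|>\delta$ on $[a,t_1)$, and in particular $a>0$.

If $a$ were not a mark, then $X_{a-}\ne0$ by \eqref{eq:small}. Marks could then not accumulate at $a$, and the interval could be extended. So $a$ is a mark, and hence a $\delta$-mark. For $t\in(a,t_1)$ we obtain
$$\gamma_t=a,\qquad C^\delta(a,t)=C(a,t),\qquad\Sigma^\delta_t=\Sigma^\delta_a\1_{\{C(a,t)<1\}}.$$
With $\xi$ adjoined at time zero, the set $\{t\le T^\delta:\Sigma^\delta_t\le\xi\}$ is predictable and has at most one point. It therefore a.s.\ contains no jump time of $X$. Since $a\le T^\delta$ is a jump time, $\Sigma^\delta_a>\xi$. But $\Sigma^\delta_t\le\xi$ for $t>T^\delta$. Thus $C(a,t)\ge1$ for all $t\in(T^\delta,t_1)$, which proves \eqref{eq:claim}.

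By \eqref{eq:Tdelta} and \eqref{eq:claim}, $\limsup_{\delta\to0}P(T^\delta<T\wedge n)\le\mu(|x|\le\epsilon)$. As $\mu(\{0\})=0$, it follows that
\begin{equation}\label{eq:lower}
P(T^\delta<T\wedge n)\to0\quad\text{for every }n.
\end{equation}
Together with \eqref{eq:upper}, this gives $T^\delta\wedge n\to T\wedge n$ in probability. Hence $g_{T\wedge n}\le g$ for all $n$, and $g_T\le g$.

If $X$ is recurrent, this bound forces $T<\infty$ a.s. If $X$ is transient, then for every $R$,
$$P(T>n)\le\liminf_{\delta\to0}P(T^\delta\ge n)\le\mu(|x|>R)+P\Big(\inf_{t\ge n}|X_t|\le R\Big).$$
Letting $n\to\infty$ and then $R\to\infty$, we again find that $T<\infty$ a.s.

Now \eqref{eq:upper} and \eqref{eq:lower} show that $T^\delta\to T$ in probability and that $P(T^\delta\ge T)\to1$. By right-continuity, $X_{T^\delta}\to X_T$ in probability, so $X_T\sim\mu$. Finally, $w=g-g_T$ is non-negative, and $w=w*u$ by \eqref{eq:occ} and \eqref{eq:poisson}. Lemma \ref{lem:min} shows that $g_T=g$ and that $T$ is minimal.
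\end{proof}

\end{document}
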